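\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Homotopy theories of monoidal model categories]{The Homotopy Theories of Monoidal Model Categories}
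\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which symmetric monoidal $\infty$-categories
underlie monoidal model categories. They are exactly the ones that are
locally small, complete, cocomplete, and closed. No presentability
hypothesis is needed, and the model can be chosen simplicial and left
proper with cofibrant unit.
\end{abstract}

\maketitle

\section{Introduction}

A monoidal model category is a closed symmetric monoidal category with a
model structure satisfying the pushout product axiom and a unit axiom
\cite{Hov,SS}. Lewis and Mandell \cite{LM} study derived function
objects and derived balanced products in this generality, assuming
neither cofibrant generation nor local presentability. It is natural to
ask which multiplicative homotopy theories this framework reaches. We
show that the evident necessary conditions are also sufficient.

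We fix a universe. Categories and $\infty$-categories have a class of
objects, and classes can be enumerated by the ordinals. Model categories
are locally small and have all small limits and colimits. As in Quillen's
definition, their factorizations are not required to be functorial. For a
monoidal model category $\cM$, we write $\cM_\infty$ for the symmetric
monoidal $\infty$-category obtained by inverting the weak equivalences
between cofibrant objects.

\begin{theorem}\label{main}
For a symmetric monoidal $\infty$-category $\cC$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $\cC\simeq\cM_\infty$ for some monoidal model category $\cM$.
\item[(b)] $\cC$ is locally small and closed, and has all small limits
and colimits.
\item[(c)] $\cC\simeq\cM_\infty$ for some monoidal model category $\cM$
that is simplicial and left proper and has cofibrant unit.
\end{enumerate}
The equivalences in \textup{(a)} and \textup{(c)} are symmetric monoidal.
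\end{theorem}

That (a) implies (b) is known; see \cite[2.5.9]{BHH} and \cite[\S5]{MG}.
The content of the theorem is that (b) implies (c). For presentable
$\cC$, the existence of a monoidal model is a theorem of Nikolaus and
Sagave \cite{NS}, following work of Dugger \cite{DugP} and Lurie in the
absence of a product. Arakawa \cite{Ara} has refined it to an equivalence
between the homotopy theories of presentably symmetric monoidal
$\infty$-categories and of combinatorial monoidal model categories. These
arguments localize a category of presheaves on a small category at a set
of maps. A general $\cC$ has neither a set of generators nor a set of
relations.

Two consequences concern model categories themselves.

\begin{corollary}\label{corsimp}
Every monoidal model category has the same underlying symmetric monoidal
$\infty$-category as one that is simplicial and left proper and has
cofibrant unit.
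\end{corollary}

In such a model the semicofibrant objects of Lewis and Mandell are just
the cofibrant ones \cite[1.3(b)]{LM}. Hovey has asked whether every
monoidal model category is monoidally Quillen equivalent to a simplicial
one, and Arakawa \cite{Ara} proved this in the combinatorial case. The
corollary answers the question in general at the level of underlying
$\infty$-categories. It does not supply a chain of Quillen equivalences.

\begin{corollary}\label{corloc}
Let $\cM$ be a monoidal model category and let $L$ be a reflective
localization of $\cM_\infty$ whose equivalences are stable under tensor
product with all objects. Then $L\cM_\infty$ underlies a monoidal model
category.
\end{corollary}

Here $L$ need not be accessible, and we do not assume that the
corresponding Bousfield localization of $\cM$ exists.

The proof of Theorem~\ref{main} has two parts. The first, in
Sections~\ref{secfree} and~\ref{secpre}, constructs a large symmetric
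monoidal category whose small presheaves localize to $\cC$. The homotopy
theory of small presheaves is due to Chorny and Dwyer \cite{CD}. Such
presheaves need not form a complete or a closed category \cite{DL}, and
the work lies in arranging that ours do.

What this category lacks is the factorization of a map $X\to Y$ as a weak
equivalence followed by a fibration. The method of Bousfield and
Friedlander \cite{BF} pulls back a fibration between fibrant
replacements, but the pullback can have the wrong homotopy type.
Iterating, in the manner of Cassidy, H\'ebert, and Kelly \cite{CHK}, gives
a tower of fibrations over $Y$. The tower need not converge. Its image in
$\cC$, however, is isomorphic as a pro-object to that of $X$. The second
part of the proof enlarges the category so that the limit of the tower
acquires this homotopy type. Section~\ref{secstage} lists the properties
that have to survive an enlargement. Sections~\ref{secind}
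and~\ref{seccell} construct the enlargements; the main one adjoins a
cell to a monoidal category by a nonlinear form of the Reedy induction
(compare \cite{Shu}). Section~\ref{secproof} repeats the process for
every map and takes the union.

We make no claim that the resulting model category is right proper or has
functorial factorizations, or that its module categories inherit model
structures.

\section{Free symmetric monoidal categories}\label{secfree}

From now on $\cC$ satisfies condition (b) of Theorem~\ref{main}. This
section builds a simplicial symmetric monoidal category $\cE$ over $\cC$
and describes its representable functors. We begin with the fact that
lets us build $\cE$ one cell at a time.

A \emph{signature} is a set of letters and a set of generators, each
generator having a source and a target that are words in the letters. We
always require sources to be nonempty. By \cite{JS}, the morphisms $w\to
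u$ of the free symmetric monoidal category on a signature are the
isomorphism classes of finite acyclic directed graphs with vertices
labelled by generators, edges labelled by letters, inputs spelling $w$,
and outputs spelling $u$. Every vertex can be reached from an input, so
no nontrivial automorphism of a graph fixes its inputs.

\begin{proposition}\label{free}
The free symmetric monoidal category on a signature is also the free
symmetric monoidal $\infty$-category on it.
\end{proposition}

\begin{proof}
Let $X$ be the simplicial $E_\infty$-monoid obtained from the free one on
the letters by freely attaching an edge for each generator. Then $X_n$ is
free on the letters and the pairs $(g,i)$, where $g$ is a generator and
$1\le i\le n$. The functor from simplicial spaces to $\infty$-categories
preserves colimits and finite products, so $X$ generates the free
symmetric monoidal $\infty$-category. By the necklace formula of Barkan
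and Steinebrunner \cite[Theorem A and \S1.3]{BS}, the mapping space from
$w$ to $u$ is the classifying space of the category of necklaces $N\to X$
running from $w$ to $u$.

Such a necklace is a graph $\Gamma\colon w\to u$ together with an
assignment of its vertices to edges of the spine of $N$, in which each
vertex lies in a later bead than its predecessors. Call a set of vertices
initial if it contains the predecessors of its members. Let $K_\Gamma$ be
the simplicial set of chains $D_0\subset\dots\subset D_n$ of initial sets
such that no edge joins two vertices of $D_n\setminus D_0$. Our category
is the disjoint union over $\Gamma$ of the categories of necklaces in
$K_\Gamma$ from $\emptyset$ to the set of all vertices. We must show that
each of these is weakly contractible.

Taking images \cite[\S3]{DS} is left adjoint to the inclusion of the
injective necklaces. Let $P$ be the poset of edge paths in $K_\Gamma$
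with these endpoints and distinct vertices, ordered by refinement. An
injective necklace is determined by its joints and its vertices, which
form a pair $J\le V$ in $P$. The injective necklaces are thus the poset
of intervals of $P$, which has the homotopy type of $P$. Finally,
consider the cone of real functions on the vertices of $\Gamma$ that
increase strictly along edges. It is a union of faces of the braid
arrangement, and $P$ is the poset of these faces. The cone is open,
convex, and nonempty, so $P$ is contractible.
\end{proof}

Suppose that a simplicial symmetric monoidal category $\cE$ is free on a
signature in each degree, with a constant set of letters, and let $e$ be
a nonempty word. Freely attaching a filler to a map
$\partial\Delta^k\to\cE(e,u)$ adjoins generators in each degree. The
$\infty$-category presented by $\cE$ is the colimit of its simplicial
degrees, so by the proposition the attachment is a pushout of symmetric
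monoidal $\infty$-categories. A symmetric monoidal functor
$\Phi\colon\cE\to\cC$ therefore extends over the cell once we choose a
filler in $\Map(\Phi e,\Phi u)$.

Choose increasing uncountable regular cardinals $\kappa_\delta$, indexed
by the ordinals. Write $\cC$ as an increasing union of essentially small
full subcategories $\cC_\delta$ that contain the unit and are closed
under $\otimes$, function objects, and $\kappa_\delta$-small limits. We
construct $\cE=\bigcup\cE_\delta$ and $\Phi\colon\cE\to\cC$ by induction.
At step $\delta$ adjoin a letter $\langle d\rangle_\delta$ of
\emph{generation} $\delta$ for each $d$ in a skeleton of $\cC_\delta$,
and send it to $d$. Call a word \emph{pure} if it is nonempty and its
letters all have the same generation. Now attach cells to $\cE(e,u)$, for
$e$ pure of generation $\delta$ and $u$ any word in the letters so far.
Filling horns and killing the relative homotopy groups of $\Phi$ in
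countably many rounds, we arrange that
\begin{equation}\label{tight}
\cE(e,u)\simeq\Map(\Phi e,\Phi u)
\qquad\text{for $e$ pure of generation $\delta$ and $u\in\cE_\delta$.}
\end{equation}
A graph whose inputs have generation at most $\gamma$ involves only cells
of $\cE_\gamma$. So $\cE_\gamma$ is small and full in $\cE$, and no
morphism leaves it.

We now realize the mapping complexes of $\cE$. A \emph{copresheaf} is a
continuous functor from $\cE$ to compactly generated spaces, and
$h^w=\cE(w,-)$. Cell complexes are built from the cells $h^w\times D^k$,
and $\otimes$ denotes Day convolution. Every copresheaf is projectively
fibrant, so weak equivalences between cell complexes are homotopy
equivalences. We identify a copresheaf on $\cE_\gamma$ with its extension
by the empty space, which is its left Kan extension, and write
$x|_\gamma\subset x$ for the restriction of $x$ to $\cE_\gamma$.

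\begin{lemma}\label{restrict}
If $x$ is a cell complex, then so is $x|_\gamma$. For a copresheaf $n$ on
$\cE_\gamma$, the map $x|_\gamma\otimes n\to(x\otimes n)|_\gamma$ is an
isomorphism.
\end{lemma}

\begin{proof}
It suffices to treat representables. Call a vertex of a graph new if its
source has generation greater than $\gamma$. The other vertices do not
feed into new ones. Hence a graph $w\to u$ with $u\in\cE_\gamma$ factors
as a graph $w\to v$ having only new vertices, followed by a morphism
$v\to u$ of $\cE_\gamma$. The factorization is unique up to a unique
permutation of $v$. Thus $h^w|_\gamma$ is a coproduct of representables
in each simplicial degree, and the degeneracies preserve the basis. It is
therefore a cell complex, as in \cite[\S9]{DugU}. If $n$ is a word of
$\cE_\gamma$, no new vertex uses a letter of $n$, so the basis for
$w\otimes n$ is that for $w$ tensored with $n$.
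\end{proof}

For $c\in\cC$, let $H_c$ be the functor from cell complexes to spaces
that preserves homotopy colimits and sends $h^w$ to $\Map(\Phi w,c)$.

\begin{lemma}\label{flat}
For every word $w$, the copresheaf $h^w|_\gamma$ is a
$\kappa_\gamma$-filtered homotopy colimit of representables on
$\cE_\gamma$. For $c\in\cC_\gamma$, the map $H_c(h^w|_\gamma)\to
H_c(h^w)$ is an equivalence.
\end{lemma}

\begin{proof}
For $a\in\cC$, the maps $a\to d$ with $d\in\cC_\gamma$ form a
$\kappa_\gamma$-cofiltered $\infty$-category, and
$\hocolim_d\Map(d,c)\simeq\Map(a,c)$ for $c\in\cC_\gamma$. By
\eqref{tight},
\[
\Map(a,\Phi(-))|_\gamma\simeq\hocolim_{a\to d}h^{\langle d\rangle_\gamma}.
\]

We claim that $\cE(w,u)\simeq\Map(\Phi w,\Phi u)$ whenever
$u\in\cE_\gamma$ and $w$ is a nonempty word in letters of generation at
least $\gamma$. We induct on the number of generations in $w$, starting
from \eqref{tight}. Write $w=e\otimes n$, where $e$ consists of the
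letters of highest generation, and let $\beta$ be the highest generation
in $n$. By Lemma~\ref{restrict}, $h^w|_\beta$ is the homotopy colimit of
the $h^{\langle d\rangle_\beta\otimes n}$ over the maps $\Phi e\to d$.
The inductive hypothesis applies to these words. Since $[\Phi n,\Phi u]$
lies in $\cC_\beta$, we get
\[
\cE(w,u)\simeq\hocolim_d\Map(d,[\Phi n,\Phi u])\simeq\Map(\Phi w,\Phi u).
\]

A general word is $w'\otimes n$, with $n\in\cE_\gamma$ and all letters of
$w'$ of generation greater than $\gamma$. If $w'$ is empty there is
nothing to prove. Otherwise the claim and Lemma~\ref{restrict} identify
$h^w|_\gamma$ with the homotopy colimit of the $h^{\langle
d\rangle_\gamma\otimes n}$ over the maps $\Phi w'\to d$. Applying $H_c$
gives $\hocolim_d\Map(d,[\Phi n,c])\simeq\Map(\Phi w,c)$.
\end{proof}

\section{A category of small presheaves}\label{secpre}

We use Lemma~\ref{flat} to produce a first approximation $\cN_0$ to the
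model category. Let $\cA_\gamma$ be the opposite of the ordinary category
of cell complexes on $\cE_\gamma$ that have fewer than $\kappa_\gamma$
cells and are homotopy equivalent to a representable. The union $\cA$ of
the $\cA_\gamma$ is locally small and symmetric monoidal. With its
topological enrichment, $\cA_\gamma$ is equivalent to $\cE_\gamma$. Its
objects are closed under product with an interval, so by
\cite[1.3.4.7]{HA} the $\infty$-category $\cE_\gamma$ is a localization
of the ordinary category $\cA_\gamma$. We write $\Phi$ also for the
resulting symmetric monoidal functor $\cA\to\cC$.

For $x\in\cA$, let $J_\gamma(x)$ be the category of maps of copresheaves
$v\to x|_\gamma$ with $v\in\cA_\gamma$.

\begin{lemma}\label{lan}
The category $J_\gamma(x)$ is $\kappa_\gamma$-filtered, and $x|_\gamma$
is the homotopy colimit of the $v$ in it. The left Kan extension $\tilde
X$ to $\cA$ of a presheaf $X$ on $\cA_\gamma$ satisfies
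\[
\tilde X(x\otimes n)\cong\colim_{v\in J_\gamma(x)}X(v\otimes n)
\qquad(n\in\cA_\gamma).
\]
\end{lemma}

\begin{proof}
Call a complex on $\cE_\gamma$ small if it has fewer than $\kappa_\gamma$
cells. By compactness of discs, fewer than $\kappa_\gamma$ maps from small
complexes to $x|_\gamma$ land in a common small subcomplex. So the
category of all small complexes over $x|_\gamma$ is
$\kappa_\gamma$-filtered, and the small subcomplexes are cofinal in it.
By Lemma~\ref{flat}, a map from a small complex to $x|_\gamma$ factors up
to homotopy through a representable. It then factors strictly through the
mapping cylinder, which belongs to $\cA_\gamma$. Thus $J_\gamma(x)$ is
also cofinal, and the first assertion follows.

For $t\in\cA_\gamma$, Lemma~\ref{restrict} identifies $\cA(x\otimes n,t)$
with the set of maps $t\to x|_\gamma\otimes n$. Each lands in $x_0\otimes
n$ for a small subcomplex $x_0$. This proves the formula for
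representable $X$, and both sides preserve colimits in $X$.
\end{proof}

A presheaf on $\cA$ is \emph{small} if it is the left Kan extension of a
presheaf on some $\cA_\gamma$. By the lemma, this extension preserves
objectwise weak equivalences of simplicial presheaves, so it agrees with
its derived functor. A small simplicial presheaf $X$ therefore has a
weighted homotopy colimit $\Phi_!X$ in $\cC$.

\begin{proposition}\label{presheaves}\leavevmode
\begin{enumerate}
\item[(a)] Small presheaves are closed under small limits and under
function objects for Day convolution.
\item[(b)] For $c\in\cC$, the functor $\Map(\Phi(-),c)$ is modeled by a
small presheaf of Kan complexes, and $\Phi_!$ takes it to $c$.
\item[(c)] The functor $\Phi_!$ from projectively cofibrant small
simplicial presheaves to $\cC$ is a symmetric monoidal localization.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lan}, Kan extension from $\cA_\gamma$ preserves
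$\kappa_\gamma$-small limits and function objects out of representables.
Taking $\gamma$ large proves (a).

For (b), choose $\gamma$ with $c\in\cC_\gamma$ and model
$\Map(\Phi(-),c)$ on $\cA_\gamma$ by a presheaf of Kan complexes. By
Lemmas~\ref{lan} and~\ref{flat}, the value of its extension at $x$ is
$H_c(x|_\gamma)\simeq\Map(\Phi x,c)$. To compute $\Phi_!$, extend first
along the localization $\cA_\gamma\to\cE_\gamma$, which gives
$\Map(\Phi(-),c)$ again, and then along $\cE_\gamma\to\cC_\gamma$. The
value of the result at $d$ is the derived coend of $\Map(\Phi(-),c)$ with
$\Map(d,\Phi(-))\simeq h^{\langle d\rangle_\gamma}$, which is
$\Map(d,c)$. So the result is represented by $c$.

Inverting objectwise weak equivalences gives the $\infty$-category of
small presheaves of spaces. On it, $\Phi_!$ is symmetric monoidal by the
universal property of Day convolution, and has a fully faithful right
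adjoint by (b). This proves (c).
\end{proof}

Let $\cN_0$ be the category of small presheaves on $\cA$ of simplicial
sets with an action of $\Zt$. It is bicomplete and closed symmetric
monoidal. Let $\cI_0$ be the class of maps
\[
(\partial\Delta^k\to\Delta^k)\times O\times\cA(-,x),
\]
where $O$ is an orbit of $\Zt$, and put $F_0X=\Phi_!(X^{\Zt})$. Let $G$
be the product of the unit $I$ with the free orbit. It is cofibrant,
$F_0G$ is initial, and $I$ is the quotient of $G$ by the involution. The
only purpose of the group action is Lemma~\ref{epi} below.

Call $t\in\cN_0$ a \emph{test object} if $t$ consists of contractible Kan
complexes, and $t^{\Zt}$ consists of Kan complexes and models
$\Map(\Phi(-),c)$ for some $c$. Every $c$ occurs: attach free cells to the
presheaf in the proof of (b) before extending it from $\cA_\gamma$.
Writing $\Hom$ for simplicial mapping complexes, we have
\begin{equation}\label{basetest}
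\Hom(b,t)\simeq\Map(F_0b,F_0t)
\end{equation}
for $t$ a test object and $b$ an $\cI_0$-cofibrant object, by induction on
cells. Also $[b,t]$ is a test object. Indeed, for $b=\cA(-,x)$ it
corresponds to $[\Phi x,c]$, for $b=G\otimes\cA(-,x)$ it corresponds to
the terminal object, and the general case follows by taking homotopy
limits.

We use the small object argument in the following form \cite{Cho}. Let
$\cI$ be a class of maps between $\kappa$-presentable objects. Suppose
that for every map $f$, the commutative squares from $\cI$ to $f$ all
factor through a set of squares from $\cI$-cofibrations to $f$. Then
every map factors as an $\cI$-cofibration followed by an $\cI$-injective
map. This applies to $\cI_0$: for fixed $k$ and $O$ the squares form a
small presheaf, which is generated by a set of elements. In particular
test objects have cofibrant replacements. Let $\cT$ be the simplicial
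category of cofibrant test objects. By \eqref{basetest}, $F_0$ identifies
$\cT$ with $\cC$.

\section{Stages}\label{secstage}

This section axiomatizes the properties of $\cN_0$ that we preserve under
enlargement, and derives their consequences.

Let $\cN$ be a bicomplete closed symmetric monoidal category receiving a
strong symmetric monoidal left adjoint from $\cN_0$. Then $\cN$ is
simplicial and contains an image of $G$. Given a class of maps $\cI$, a
\emph{cofibration} is a retract of a relative $\cI$-cell complex, and an
\emph{acyclic fibration} is an $\cI$-injective map. A map $p$ is a
\emph{Kan fibration} if its pullback corner map with each cofibration is
a Kan fibration of simplicial sets, and $X$ is \emph{Kan} if $X\to *$ is
a Kan fibration. A map is a \emph{strict equivalence} if it induces weak
equivalences on $\Hom(b,-)$ for all cofibrant $b$.

\begin{definition}\label{stage}
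A \emph{stage} is such a locally small category $\cN$, together with a
regular cardinal $\kappa$, a class $\cI$, a class of monomorphisms called
\emph{embeddings}, and a simplicial functor $\iota\colon\cT\to\cN$,
satisfying the following axioms.
\begin{description}
\item[(S1)] The $\kappa$-presentable objects are closed under $\otimes$,
and every object is a small $\kappa$-filtered colimit of them. The right
adjoint $\cN\to\cN_0$ preserves colimits and takes $\iota t$ to $t$.
\item[(S2)] The maps in $\cI$ have $\kappa$-presentable cofibrant sources
and targets. Cofibrations include the images of $\cI_0$ and are closed
under pushout products. Every map factors as a cofibration followed by an
acyclic fibration.
\item[(S3)] Embeddings include the cofibrations and the regular
monomorphisms. They are closed under composition, pullback, pushout, small
intersections, $\kappa$-filtered colimits, and the functors $[n,-]$. For
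a small family of embedded subobjects $A_i\subset X$, the colimit
$\bigcup A_i$ of their finite intersections embeds in $X$, and
$B\cap\bigcup A_i=\bigcup(B\cap A_i)$ for embedded $B\subset X$.
\item[(S4)] Each $\iota t$ is Kan. For cofibrant $b$, the functor
$t\mapsto\Hom(b,\iota t)$ on $\cT\simeq\cC$ is corepresented by an object
$Fb$. For general $X$ put $FX=F(QX)$, where $QX\to X$ is an acyclic
fibration with cofibrant source. The canonical map $F\iota t\to F_0t$ is
an equivalence, and $[b,\iota t]$ is local for cofibrant $b$.
\item[(S5)] The functor $F$ preserves pushouts along embeddings and unions
of well-ordered chains of embedded subobjects.
\end{description}
Here $X$ is \emph{local} if it is Kan and $\Hom(b,X)\to\Map(Fb,FX)$ is an
equivalence for all cofibrant $b$. A \emph{local fibration} is a Kan
fibration between local objects, and a \emph{weak equivalence} is a map
that $F$ inverts.
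\end{definition}

The assignment $F$ is a functor on the $\infty$-category presented by the
simplicial category $\cN$. To see this, note that the complexes
$\Hom(QX,QY)\times_{\Hom(QX,Y)}\Hom(X,Y)$ form a simplicial category that
maps to the cofibrant objects, and maps to $\cN$ by acyclic fibrations on
mapping complexes. By construction, $F$ inverts acyclic fibrations and
preserves colimits of Reedy cofibrant diagrams over direct categories.

The category $\cN_0$ is a stage, with $\kappa=\omega$, the monomorphisms
as embeddings, and $F=F_0$. Axioms (S3) and (S5) hold because limits and
colimits are objectwise, and fixed points preserve filtered colimits and
pushouts along monomorphisms.

We use the following remarks without further comment. In a stage,
$\kappa$-filtered colimits commute with $\kappa$-small limits. Strict
equivalences between Kan objects are detected on the sources and targets
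of $\cI$. Hence Kan fibrations, acyclic fibrations, and strict
equivalences between Kan objects are preserved by $\kappa$-filtered
colimits and by $[b,-]$ for cofibrant $b$. A Kan fibration between Kan
objects that is a strict equivalence is an acyclic fibration. If $gf$ is
an embedding, then so is $f$, being the composite of a split monomorphism
and a pullback of $gf$. Finally, by induction, $F$ takes a finite union
of embedded subobjects to the colimit of its values on the intersections.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item[(a)] A strict equivalence between Kan objects is a weak
equivalence, and if one of the objects is local then so is the other. A
weak equivalence between local objects is strict.
\item[(b)] Local objects are closed under pullbacks along local
fibrations and under limits of continuous towers of local fibrations.
\item[(c)] If $b$ is cofibrant and $t$ is local, then $[b,t]$ is local.
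\end{enumerate}
Parts \textup{(a)} and \textup{(b)} use neither \textup{(S3)},
\textup{(S5)}, nor the last clause of \textup{(S4)}.
\end{lemma}

\begin{proof}
The mapping path object of a strict equivalence between Kan objects maps
to both by acyclic fibrations. The rest of (a) is immediate from the
definition. In (b), the limit $X$ is Kan and
$\Hom(-,X)\simeq\Map(F(-),c)$ on cofibrant objects, where $c$ is the
limit in $\cC$. If $F_0t\simeq c$, the identity of $c$ gives a strict
equivalence $Q\iota t\to X$, and (a) applies. Similarly, every local
object is connected to some $\iota t$ by strict equivalences, which gives
(c).
\end{proof}

\begin{lemma}\label{replace}
Let $X$ be an object with an action of a finite group $\Sigma$. There is
an equivariant weak equivalence $X\to RX$ with $RX$ local. It is a
transfinite composite of pushouts of maps $\Sigma\times i$, where $i$ is a
cofibration and a weak equivalence between cofibrant objects. In
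particular, equivariant maps from $X$ to local objects extend over $RX$.
\end{lemma}

\begin{proof}
We construct a continuous chain $X_\beta$ with $X_0=X$, and a chain of
acyclic fibrations $Q_\beta\to X_\beta$ with $Q_\beta$ cofibrant. Given
$Q_\beta$, factoring a weak equivalence $Q_\beta\to\iota t$ gives a
cofibration and weak equivalence $Q_\beta\to t_\beta$ with $t_\beta$
local. Let $X_{\beta+1}$ be the pushout of $X_\beta$ along
$\Sigma\times(Q_\beta\to t_\beta)$. Factor $t_\beta\to X_{\beta+1}$ to
obtain $Q_{\beta+1}$. At a limit ordinal, factor
$\colim_{\alpha<\beta}Q_\alpha\to X_\beta$.

By (S5), all these maps are weak equivalences, so those between the
$t_\beta$ are strict. Hence
$\colim_{\beta<\kappa}t_\beta=\colim_{\beta<\kappa}Q_\beta$ is local, and
it maps to $RX=X_\kappa$ by an acyclic fibration. As the maps in $\cI$
have cofibrant sources, $RX$ is Kan, and so it is local.
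\end{proof}

\begin{lemma}\label{lift}
A cofibration $i\colon A\to B$ is a weak equivalence if and only if it
has the left lifting property with respect to local fibrations. Moreover,
suppose that such an $i$ is an equivariant retract of a relative complex
with cells $\Sigma\times j$, for cofibrations $j$ between cofibrant
objects. Then $i$ lifts equivariantly against equivariant local
fibrations.
\end{lemma}

\begin{proof}
Extend $A\to B\to RB$ to $g\colon RA\to RB$. Suppose that $i$ is a weak
equivalence. Then $g$ is strict, so its mapping path object maps to $RB$
by an acyclic fibration. Lifting $B\to RB$ gives a map $r\colon B\to RA$
under $A$ and a homotopy under $A$ from $gr$ to $B\to RB$.

Fix $A\to t$ with $t$ local, and write $\Hom_A$ for mapping complexes
under $A$. By Lemma~\ref{replace}, $\Hom_A(RA,t)$ is contractible and
$\Hom_A(RB,t)\to\Hom_A(B,t)$ is an acyclic fibration. The latter factors
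up to homotopy through the former, so $\Hom_A(B,t)$ is contractible. Thus
$\Hom(B,t)\to\Hom(A,t)$ is an acyclic fibration. By two out of three, so
is the pullback corner map of $i$ with any local fibration. In the
equivariant case, induction on the free cells shows that the fixed points
of the complex of lifts are its homotopy fixed points, and so they too
are contractible.

Conversely, the lifting property directly provides $r$ and the homotopy.
Then $ri$ and $gr$ are weak equivalences, and hence so is $i$.
\end{proof}

\begin{lemma}\label{pp}
The pushout product of two cofibrations is a weak equivalence if one of
them is.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, the pullback power of a map in $\cI$ and a local
fibration is a local fibration. Now apply Lemma~\ref{lift} and
adjunction.
\end{proof}

\begin{lemma}\label{epi}
Let $q\colon U\to W$ have the right lifting property with respect to the
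cofibrations that are weak equivalences. If $W$ is cofibrant, then $q$ is
a regular epimorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{pp}, $\emptyset\to G\otimes W$ is a weak equivalence. So
the projection $G\otimes W\to W$, which is the quotient by the
involution, lifts to $\sigma\colon G\otimes W\to U$. In particular $q$ is
an epimorphism. If $f$ coequalizes the kernel pair of $q$, then $f\sigma$
is invariant and descends to a map $h$ on $W$. The maps $hq$ and $f$
agree after composition with the epimorphism $G\otimes U\to U$, and so
they are equal.
\end{proof}

\section{Ind-completions and limits of stages}\label{secind}

We now describe two formal ways of enlarging a stage. The first makes all
existing objects $\kappa$-presentable, and the second passes to the limit
of a sequence of enlargements.

\begin{definition}
An \emph{extension} of stages is an adjunction
$s\colon\cN\rightleftarrows\cN'\colon\pi$ under $\cN_0$, with
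$\kappa\le\kappa'$, in which $s$ is fully faithful, both functors are
strong symmetric monoidal and preserve cofibrations, $\pi$ preserves
colimits and embeddings, $\pi\iota'=\iota$, and the canonical map $F\to
F's$ is an equivalence.
\end{definition}

It follows that $\pi$ preserves acyclic fibrations, that $s$ preserves
$\mu$-presentable objects for every $\mu$, and that
$\pi[sn,Y]\cong[n,\pi Y]$.

\begin{proposition}\label{ind}
Let $\cN$ be a stage and let $\kappa$ be a regular cardinal at least that
of $\cN$. The category $\Ind_\kappa\cN$ of small $\kappa$-filtered
colimits of representable presheaves on $\cN$ is an extension of $\cN$
with cardinal $\kappa$. The Yoneda embedding $y$ agrees with $s$ on
$\kappa$-presentable objects, and its values are $\kappa$-presentable. It
preserves limits, function objects, acyclic fibrations, Kan fibrations,
local objects, and $F$, and it preserves cofibrations between cofibrant
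objects.
\end{proposition}

\begin{proof}
The category $\Ind_\kappa\cN$ is bicomplete, and it is closed under Day
convolution with $[yn,\colim yX_j]=\colim y[n,X_j]$. The functor $y$ is
strong monoidal and preserves limits and $\kappa$-small colimits. Let
$\pi$ be its left adjoint, which takes colimits in $\cN$. Since $\cN$ is
the ind-completion of its $\kappa$-presentable objects, $\pi$ is also
restriction to them. So $\pi$ has a fully faithful strong monoidal left
adjoint $s$ that agrees with $y$ on those objects.

Let $\cI'$ consist of the maps $yi$, for $i$ a cofibration between
cofibrant objects, and let $\iota'=y\iota$. Write a map $f$ as a
$\kappa$-filtered colimit of maps $yf_j$. Choose for each $f_j$ a
cofibration $Qf_j$ between cofibrant objects that maps to it by acyclic
fibrations. Every square from $\cI'$ to $f$ factors through some
$y(Qf_j)$, and (S2) follows. The functors $s$ and $\pi$ preserve
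cofibrations, so $\pi$ and $y$ preserve acyclic fibrations and Kan
fibrations. Since $\Hom(b,yt)=\Hom(\pi b,t)$, we have $F'=F\pi$. As
$[b,yt]=y[\pi b,t]$, this gives (S4) and shows that $y$ preserves local
objects.

Define the embeddings to be the $\kappa$-filtered colimits of embeddings
of $\cN$. Then $\pi$ preserves embeddings, and (S5) follows. A subobject
$A\subset X$ is embedded if and only if its pullback along every $yn\to X$
is a $\kappa$-directed union of embedded subobjects of $n$. This gives
closure under pullback, composition, and $\kappa$-filtered colimits. It
gives closure under intersections too, as these distribute over
$\kappa$-directed unions.

Each of the following is a $\kappa$-filtered colimit of data of the same
kind in $\cN$: an equalizer, a span with one leg an embedding, and an
object with fewer than $\kappa$ embedded subobjects. This gives the
assertions of (S3) about regular monomorphisms, pushouts, and
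$\kappa$-small unions. Larger unions are $\kappa$-filtered colimits of
these. Closure under $[yn,-]$ is clear, and closure under all function
objects follows by taking intersections.

Finally, write $X=\colim yX_j$ over a well-founded $\kappa$-directed
poset. Factor $X_\bullet\to *$ as a Reedy cofibration $X_\bullet\to
Z_\bullet$ followed by an objectwise acyclic fibration. Then $X$ embeds
in $Z=\colim yZ_j$, and $Z\to *$ is an acyclic fibration. The embedding
$X\to Z$ extends over any cofibration out of $X$, so cofibrations are
embeddings.
\end{proof}

\begin{proposition}\label{limit}
Let $(\cN_\alpha)_{\alpha<\lambda}$ be a sequence of extensions indexed by
a limit ordinal. Its limit $\cN$ along the functors $\pi$ is a stage, for
any regular cardinal at least those of the $\cN_\alpha$. It extends each
$\cN_\alpha$, and
\begin{equation}\label{Flim}
FX\simeq\colim_\alpha F_\alpha(\pi_\alpha X).
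\end{equation}
An object is local, or a map is a Kan fibration or an acyclic fibration,
if this is true of its images in all sufficiently late $\cN_\alpha$.
\end{proposition}

\begin{proof}
Limits, colimits, and tensor products are formed componentwise. The
functor $\pi_\alpha$ has a left adjoint $s_\alpha$, and $X=\colim
s_\alpha\pi_\alpha X$. The function object $[s_\alpha n,Y]$ has
components $[sn,\pi_\beta Y]$ for $\beta\ge\alpha$, and general function
objects are limits of these. Define embeddings and $\iota$ componentwise,
and let $\cI$ be the union of the $s_\alpha\cI_\alpha$. Each $\pi_\alpha$
preserves cofibrations. Axioms (S1)--(S3) and the assertions about
fibrations follow.

For cofibrant $b$, the map
\[
\Hom(b,\iota t)\to\holim_\alpha\Hom(\pi_\alpha b,\iota_\alpha t)
\]
is an equivalence. For $b$ coming from some $\cN_\alpha$ the system is
eventually constant, and the general case follows by induction on cells.
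So $F$ exists and satisfies \eqref{Flim} on cofibrant objects, and hence
on all objects. In particular $F\iota t\simeq F_0t$ and $Fs_\alpha\simeq
F_\alpha$.

Suppose that the late components of $X$ are local. By adjunction and the
Yoneda lemma, the maps in the colimit \eqref{Flim} are eventually
equivalences. So $X$ satisfies the condition for locality on the sources
and targets of $\cI$, and it is local. This applies to $[s_\alpha b,\iota
t]$ for cofibrant $b$, and Lemma~\ref{local}(b) completes the proof of
(S4).

For (S5), replace the span or chain by a Reedy cofibrant diagram. The
comparison map of colimits is a weak equivalence in each $\cN_\alpha$,
and so it is one in $\cN$ by \eqref{Flim}.
\end{proof}

\section{Adjoining a cell}\label{seccell}

This section constructs the enlargement that corrects the limit of a
tower. Let $\cN$ be a stage with cardinal $\kappa$. Let
$(W_j)_{j<\kappa}$ be a tower of $\kappa$-presentable cofibrant objects,
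and let $U$ be a cofibrant object with compatible regular epimorphisms
$q_j\colon U\to W_j$. Suppose given a cofibrant $b_0$ and a map $b_0\to U$
such that
\begin{equation}\label{pro}
\colim_j\Hom(W_j,t)\to\Hom(b_0,t)
\quad\text{is a weak equivalence for all local $t$.}
\end{equation}

\begin{theorem}\label{cell}
There is an extension $s\colon\cN\to\cN[z]$ with cardinal $\kappa$, and a
compatible factorization $sU\to z\to sW_j$ of the maps $sq_j$, such that
$sb_0\to z$ is a weak equivalence. The functor $s$ preserves
$\kappa$-small limits, function objects out of $\kappa$-presentable
objects, acyclic fibrations, Kan fibrations, and local objects.
\end{theorem}

The proof occupies the rest of the section. For a finite set $S$, write
$U^S$ and $W_j^S$ for the tensor powers, and put
\[
T_SX=\colim_j[W_j^S,X].
\]
We write $T$ when $S$ has one element. The $W_j$ are
$\kappa$-presentable, so $T_ST_{S'}=T_{S\sqcup S'}$. The functor $T_S$
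preserves $\kappa$-filtered colimits and $\kappa$-small limits, and
commutes with $[n,-]$ for $\kappa$-presentable $n$. It preserves acyclic
fibrations, Kan fibrations, and strict equivalences between Kan objects.
By (S3), $TX\to[U,X]$ is an embedding.

\subsection*{The category}
An object $X$ of $\cN[z]$ is a functor $K\mapsto X_K$ from finite sets
and bijections to $\cN$, together with faces and degeneracies for $a\in
K$. Writing $X(n,K)$ for the set of maps $n\to X_K$, these are maps
\[
d_a\colon X(n,K)\to X(n\otimes U,K\setminus a),\qquad
\sigma_a\colon X(n\otimes W_j,K\setminus a)\to X(n,K).
\]
They are natural in $n$, in $j$, and in bijections. For $a\ne a'$ they
satisfy
\[
d_ad_{a'}=d_{a'}d_a,\qquad \sigma_a\sigma_{a'}=\sigma_{a'}\sigma_a,\qquad
d_{a'}\sigma_a=\sigma_ad_{a'},\qquad d_a\sigma_a=q_j^*,
\]
up to the evident permutations of tensor factors. Limits and
$\kappa$-filtered colimits are computed levelwise.

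Suppose that $X$ has been defined on sets with fewer than $k$ elements,
and let $K$ have $k$ elements. Put
\[
L_KX=\colim_{\emptyset\ne S\subset K}T_SX_{K\setminus S},\qquad
M_KX=\lim_{\emptyset\ne S\subset K}[U^S,X_{K\setminus S}].
\]
The last two identities define a $\Sigma_k$-map $L_KX\to M_KX$. To extend
$X$ to level $k$ is to factor this map equivariantly through an object
$X_K$, and maps extend correspondingly. Thus colimits exist, and
$Y=\colim X^i$ is given inductively by
\begin{equation}\label{colimit}
Y_K=L_KY\amalg_{\colim L_KX^i}\colim X^i_K.
\end{equation}
The \emph{latching maps} of $A\to B$ are the maps
$A_K\amalg_{L_KA}L_KB\to B_K$. By \eqref{colimit}, those of a pushout or
transfinite composite are obtained from the given ones by pushouts and
transfinite composites. The usual Reedy induction solves a lifting
problem by equivariantly lifting latching maps against the dual matching
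maps.

Let $\pi X=X_\emptyset$. It preserves limits and colimits, and has the
fully faithful left adjoint $(sn)_K=T_Kn$. More generally, $Y\mapsto
Y(n,K)$ is represented by an object $n\otimes z^K$. By induction, a
colimit of the objects $(n\otimes U^S)\otimes z^{K\setminus S}$ represents
maps $n\to M_KY$. Add the summand $\Sigma_k\times n$ to it in level $k$,
and use latching objects in higher levels. By Beck's theorem, $\cN[z]$ is
monadic over $\prod_k\cN$, so every object is a coequalizer of coproducts
of the $n\otimes z^K$. These objects are $\kappa$-presentable when $n$ is.

Define a multimorphism $(X^1,\dots,X^r)\to Y$ to be a natural family of
maps
\[
X^1_{K_1}\otimes\dots\otimes X^r_{K_r}\to Y_{K_1\sqcup\dots\sqcup K_r}
\]
commuting with the faces and degeneracies in each variable. This symmetric
multicategory is closed. The object $[X,Y]_K$ is the equalizer in
$\prod_{K'}[X_{K'},Y_{K\sqcup K'}]$ that expresses these conditions in the
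variable $X$, and its faces and degeneracies come from $Y$. We have
\[
[n\otimes z^K,Y]_{K'}=[n,Y_{K\sqcup K'}].
\]
So $n\otimes z^K$ and $n'\otimes z^{K'}$ have the tensor product
$(n\otimes n')\otimes z^{K\sqcup K'}$, and general tensor products exist
as colimits. Thus $\cN[z]$ is closed symmetric monoidal with unit $sI$,
and $s$ is strong monoidal. Since $\pi(n\otimes z^K)=n\otimes U^K$, the
functor $\pi$ is strong monoidal as well.

Let $z=I\otimes z^{\{a\}}$. The universal face and degeneracies give the
factorization $sU\to z\to sW_j$. Axiom (S1) holds with $\iota'=s\iota$.
The assertions of the theorem about limits and function objects follow
from the formula for $s$.

\subsection*{Embeddings}
We define a map in $\cN[z]$ to be an embedding if it is one in each
level.

\begin{lemma}\label{latch}
Let $X$ be defined below level $k=|K|$.
\begin{enumerate}
\item[(a)] For $S\ne\emptyset$, the objects $T_SX_{K\setminus S}$ embed in
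$M_KX$, and the intersection of those for $S$ and $S'$ is the one for
$S\cup S'$. Hence $L_KX$ is their union. It embeds in $M_KX$, and in
$X_K$ when that is defined.
\item[(b)] If $A\to X$ is an embedding below level $k$, then $L_KA\to
L_KX$ is an embedding. If it is also one in level $k$, then $L_KA=A_K\cap
L_KX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The composite $TX_{K\setminus a}\to M_KX\to[U,X_{K\setminus a}]$ is an
embedding, so the first map is one. In the same way $T_SX_{K\setminus
S}\to M_KX$ is a monomorphism. It remains to compute the intersection for
$S$ and $\{a\}$, where $a\notin S$, and we may test this on a
$\kappa$-presentable $n$. Suppose that $\sigma_Sx=\sigma_ax'$, where $x$
is defined on $n\otimes W_j^S$ and $x'$ on $n\otimes W_j$. Applying $d_a$
gives $q_j^*x'=\sigma_Sd_ax$. Applying $d_S$ then shows that
\[
d_ax\colon n\otimes W_j^S\otimes U\to X_{K\setminus(S\cup a)}
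\quad\text{and}\quad
d_Sx'\colon n\otimes U^S\otimes W_j\to X_{K\setminus(S\cup a)}
\]
agree on $n\otimes U^S\otimes U$. Now $q_j$ is a coequalizer and $U^S\to
W_j^S$ is an epimorphism, so $d_ax$ descends to a map $e$ on $n\otimes
W_j^S\otimes W_j$. Then $q_j^*x'=q_j^*\sigma_Se$, and so $x'=\sigma_Se$.
This proves (a).

The map $M_KA\to M_KX$ is a pullback of a product of embeddings. With
(a), this gives the first part of (b). If $\sigma_ax'$ lies in $A_K$,
then $q_j^*x'$ lies in $A_{K\setminus a}$. So does $x'$, because
$n\otimes q_j$ is a regular epimorphism. Thus $A_K\cap TX_{K\setminus
a}=TA_{K\setminus a}$, and distributivity in $\cN$ gives the second part.
\end{proof}

By the lemma, a map is an embedding if and only if its latching maps are.
Indeed, the source of a latching map of an embedding is a union, and the
converse follows by induction on the level. So embeddings are closed
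under pushout. They are closed under $[X,-]$ by the formula for function
objects, and the other closure properties in (S3) hold levelwise.

For unions, let $A_i\subset X$ be embedded subobjects and let $Y$ be the
colimit of their finite intersections. Suppose that $Y\to X$ is an
embedding below level $k$. By Lemma~\ref{latch}(b), formula
\eqref{colimit} expresses $Y_K$ as the pushout of $L_KY$ and
$\bigcup(A_i)_K$ along $\bigcup L_KA_i$. The last object is the
intersection of the other two, because $L_KA_i\subset L_KY\subset L_KX$.
So
\[
Y_K=L_KY\cup\textstyle\bigcup(A_i)_K
\]
embeds in $X_K$. For embedded $B\subset X$ we have $B_K\cap
L_KY=L_K(B\cap Y)$, and distributivity follows from this formula by
induction.

\subsection*{Cofibrations and local objects}
Let $\cI'$ consist of the maps $i\otimes z^K$ with $i\in\cI$. Acyclic
fibrations and Kan fibrations are then the levelwise ones, so $s$
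preserves them. The pushout product of $i\otimes z^K$ and $i'\otimes
z^{K'}$ is a cofibration, and $\pi(i\otimes z^K)=i\otimes U^K$ is a
cofibration. Every square from $\cI'$ to a map $f$ factors through one of
the maps $Q(f_K)\otimes z^K$, where $Q(f_K)$ is as in the proof of
Proposition~\ref{ind}. This proves (S2).

Since $\emptyset\to z$ factors through $sU$, the map $i\otimes z^K$ is a
composite of pushouts of maps of the following form: the pushout product
of $i\otimes U^{K\setminus S}$ with $|S|$ copies of $sU\to z$. By the
construction of $z^S$, the only noninvertible latching map of such a map
is $\Sigma_{|S|}\times(i\otimes U^{K\setminus S})$. So the latching maps
of any cofibration are retracts of free cell complexes, as in
Lemma~\ref{lift}. In particular cofibrations are embeddings, and (S3)
holds.

Let $t$ be local in $\cN$. Applying \eqref{pro} to $[b,t]$, for
$\kappa$-presentable cofibrant $b$, shows that $Tt\to[b_0,t]$ is a strict
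equivalence. By induction so is $T_Kt\to[b_0^K,t]$, and $T_Kt$ is local.
Hence
\[
\Hom(b\otimes z^K,s\iota t)=\Hom(b,T_K\iota t)\simeq
\Hom(b\otimes b_0^K,\iota t)
\]
is corepresentable in $t\in\cT$. Since $\cC$ is cocomplete, the same is
true for every cofibrant object of $\cN[z]$. So $F'$ is defined, and
$sb_0\to z$ is a weak equivalence.

As $s$ preserves cofibrant objects and acyclic fibrations, $F's\simeq F$.
In particular $F's\iota t\simeq F_0t$, and $s\iota t$ is local. Since $s$
preserves strict equivalences between Kan objects, it preserves all local
objects. For $\kappa$-presentable cofibrant $b$, the object $[b\otimes
z^K,s\iota t]=s(T_K[b,\iota t])$ is therefore local.
Lemma~\ref{local}(b) now gives (S4).

\subsection*{Exactness}
It remains to prove (S5). We use the following criterion.

\begin{lemma}\label{criterion}
Let $f\colon X\to Y$ be a map in $\cN[z]$. Suppose that for every $K$ the
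map
\[
FX_K\amalg_{FL_KX}FL_KY\to FY_K
\]
is an equivalence in $\cC$. Then $f$ is a weak equivalence.
\end{lemma}

\begin{proof}
An acyclic fibration induces weak equivalences on all the
$T_SX_{K\setminus S}$. By Lemma~\ref{latch}(a) and (S5) in $\cN$, it also
induces one on $L_KX$. So we may assume that $f$ is a cofibration between
cofibrant objects. By (S5) in $\cN$, its latching maps are then weak
equivalences.

Let $t$ be local in $\cN$. We construct a map $st\to\hat t$ that is a
strict equivalence between local objects in each level, such that each
$\hat t_K\to M_K\hat t$ is a local fibration. Suppose that this has been
done below level $k$. Since $U$ is cofibrant, $M_K\hat t$ is local by
Lemma~\ref{local}. The map $T_Kt=L_Kst\to L_K\hat t$ is a weak
equivalence, by the argument just given for acyclic fibrations. Use
Lemma~\ref{replace} to extend $L_K\hat t\to M_K\hat t$ equivariantly over
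$R(L_K\hat t)$, and let $\hat t_K$ be the mapping path object of the
extension. Then $T_Kt\to\hat t_K$ is a weak equivalence between local
objects, so it is strict.

The matching maps of $\hat t^{\Delta^m}\to\hat t^{\partial\Delta^m}$ are
local fibrations. By the equivariant part of Lemma~\ref{lift} and the
Reedy induction, $f$ lifts against this map for all $m$. Thus
$\Hom(Y,\hat t)\to\Hom(X,\hat t)$ is an acyclic fibration. Since
$st\to\hat t$ is a strict equivalence, $\Hom(Y,st)\to\Hom(X,st)$ is a weak
equivalence, as required.
\end{proof}

Now let $X^\bullet$ be a span with one leg an embedding, or a well-ordered
chain of embedded subobjects, and let $Y$ be its colimit. By
Lemma~\ref{latch}, the diagrams $X^\bullet_K$ and $L_KX^\bullet$ in $\cN$
are of the same kind. The map $\colim L_KX^i\to\colim X^i_K$ is an
embedding. For a span it is a composite of pushouts of embeddings, and for
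a chain it is an inclusion of embedded subobjects. So \eqref{colimit} and
(S5) in $\cN$ give
\[
FY_K\simeq FL_KY\amalg_{\colim FL_KX^i}\colim FX^i_K.
\]

Choose an objectwise acyclic fibration $Q^\bullet\to X^\bullet$ with
$Q^\bullet$ Reedy cofibrant, and let $Q$ be its colimit. The same formula
holds for $Q^\bullet$. We have $FQ^i_K\simeq FX^i_K$ and $FL_KQ^i\simeq
FL_KX^i$, so $Q\to Y$ satisfies the hypothesis of Lemma~\ref{criterion}.
Therefore $F'Y\simeq F'Q\simeq\colim F'X^i$. This proves (S5) and
completes the proof of Theorem~\ref{cell}.

\section{Proofs of the main results}\label{secproof}

We now assemble the model category. All sequences of stages in this
section are formed using Proposition~\ref{ind} or Theorem~\ref{cell} at
successor steps, and Proposition~\ref{limit} at limit steps. We suppress
the functors $s$ from the notation.

\begin{lemma}\label{persist}
Let a stage in such a sequence have cardinal $\kappa$. The following
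persist in all later stages, provided that all objects involved are
$\kappa$-presentable: limits of $\kappa$-small diagrams, function
objects, acyclic fibrations, Kan fibrations, and local objects.
\end{lemma}

\begin{proof}
The objects remain $\kappa$-presentable, and the cardinals do not
decrease. So on these objects an ind-completion acts by $y$. The claim
follows by induction from the three results just cited.
\end{proof}

The next proposition supplies the missing factorization.

\begin{proposition}\label{round}
Let $f\colon X\to Y$ be a map in a stage $\cN$. For all sufficiently large
regular $\kappa$, there is a sequence of stages that starts with
$\Ind_\kappa\cN$ and ends with a stage of cardinal $\kappa$ in which the
following hold.
\begin{enumerate}
\item[(a)] The map $f$ is a cofibration followed by an acyclic fibration
between $\kappa$-presentable objects.
\item[(b)] There is a continuous tower $(V_j)_{j<\kappa}$ of
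$\kappa$-presentable objects under $X$, with $V_0=Y$, in which each
$V_{j+1}\to V_j$ is a pullback of a local fibration between
$\kappa$-presentable objects. The map $X\to\lim V_j$ is a weak
equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Factor $f$ in $\cN$ and take $\kappa$ so large that all three objects are
$\kappa$-presentable. Part (a) then holds by Lemma~\ref{persist}.

We first construct the tower in $\cN$, taking limits at limit ordinals.
Given $X\to V_j$, extend $X\to RV_j$ over $RX$. Factor the extension
through its mapping path object as $RX\to P_j\to RV_j$, and put
\[
V_{j+1}=V_j\times_{RV_j}P_j.
\]
Write $\alpha_j\colon FX\to FV_j$ for the structure map, and $\rho_j$ for
$FV_{j+1}\to FP_j\simeq FX$. Then $\rho_j\alpha_{j+1}$ is homotopic to the
identity. Also $\alpha_j\rho_j$ is homotopic to the map $FV_{j+1}\to
FV_j$, as one sees after composing with the equivalence $FV_j\to FRV_j$.
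Consequently
\begin{equation}\label{proV}
\colim_j\Map(FV_j,c)\simeq\Map(FX,c)\qquad\text{for all $c\in\cC$.}
\end{equation}

Next choose inductively cofibrant objects $W_j$ and acyclic fibrations
\[
W_j\to V_j\times_{\lim_{i<j}V_i}\lim_{i<j}W_i.
\]
The maps $W_j\to V_j$ and $\lim W_j\to\lim V_j$ are acyclic fibrations.
Choose an acyclic fibration $b_0\to X$ with $b_0$ cofibrant, and lift
$b_0\to\lim V_j$ to $\lim W_j$.

Apply $y$ to all these data. They now consist of $\kappa$-presentable
objects of $\cN^{(0)}=\Ind_\kappa\cN$, and their properties persist in
later stages by Lemma~\ref{persist}. The exception is the limits of the
whole towers, which are not $\kappa$-small and which we form anew in each
stage.

Given $\cN^{(m)}$, let $Z_m$ be the limit of the $V_j$ in it. Choose an
acyclic fibration $U_m\to\lim W_j$ with $U_m$ cofibrant, and lift $b_0$ to
$U_m$. Each $U_m\to W_j$ is a transfinite composite of acyclic fibrations
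and pullbacks of local fibrations. By Lemmas~\ref{lift} and~\ref{epi}, it
is a regular epimorphism. Condition \eqref{pro} holds by \eqref{proV}. So
Theorem~\ref{cell} gives an extension $\cN^{(m+1)}=\cN^{(m)}[z_m]$. The
maps $z_m\to W_j\to V_j$ define a map $z_m\to Z_{m+1}$, and
$U_m\to Z_m\to Z_{m+1}$ factors through it. As $U_m\to Z_m$ is a weak
equivalence, we obtain a sequence
\[
FZ_0\to Fz_0\to FZ_1\to Fz_1\to\cdots
\]
under $FX\simeq Fb_0$. Each map $FX\to Fz_m$ is an equivalence, so the
colimit of the sequence is $FX$.

Let $Z$ be the limit of the $V_j$ in the limit of the stages $\cN^{(m)}$.
Its components are the $Z_m$, because the functors $\pi$ preserve limits.
By \eqref{Flim}, $X\to Z$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have to prove that (b) implies (c). Starting from $\cN_0$, apply
Proposition~\ref{round} repeatedly, through all the ordinals, with
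strictly increasing cardinals and with limits at limit steps. Enumerate
the maps of each stage as it is constructed. Using a pairing function on
the ordinals, we arrange that every map of every stage is eventually
treated. Let $\cM$ be the union of the stages along the functors $s$.

The category $\cM$ is locally small, cocomplete, and symmetric monoidal,
because the functors $s$ are fully faithful, cocontinuous, and strong
monoidal. Any small diagram is eventually a $\kappa$-small diagram of
$\kappa$-presentable objects. After the next ind-completion its limit is
$\kappa$-presentable, and so the limit persists by Lemma~\ref{persist}.
The same argument applies to function objects. Thus $\cM$ is complete and
closed.

Define a map in $\cM$ to be a cofibration, or a weak equivalence, if it
is one in some stage; it then is one in all later stages. Define the
fibrations by the right lifting property with respect to the acyclic
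cofibrations. The retract and two out of three axioms are clear.
Proposition~\ref{round}(a) factors every map as a cofibration followed by
a map that is an acyclic fibration in all late stages. The second map
lifts against all cofibrations and is a weak equivalence.

Next consider the tower of Proposition~\ref{round}(b). The following
ind-completion has a larger cardinal, and in it the limit of the tower is
$yZ$. This limit persists, and $X\to yZ$ is a weak equivalence because $y$
preserves $F$. By Lemmas~\ref{persist} and~\ref{lift}, the maps $P_j\to
RV_j$ are fibrations in $\cM$, and hence so is $yZ\to Y$. Applying the
first factorization to $X\to yZ$ factors $f$ as an acyclic cofibration
followed by a fibration. By the retract argument, a fibration that is a
weak equivalence lifts against all cofibrations. So $\cM$ is a model
category.

The pushout product axiom holds by (S2) and Lemma~\ref{pp}, and the unit
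is cofibrant. The functor $K\mapsto K\otimes I$ from simplicial sets
preserves cofibrations and weak equivalences, so $\cM$ is simplicial. It
is left proper by (S5), since cofibrations are embeddings.

It remains to identify $\cM_\infty$. After the first ind-completion all
the objects $\iota t$ are presentable of the current rank, so $\iota$ does
not change from then on. It gives a simplicial functor from $\cT$ to the
fibrant objects of $\cM$. For cofibrant $b$ in $\cM$, the functor
$\Hom(b,\iota(-))$ is corepresented by the object $Fb$ computed in any
late stage. Every cofibrant $b$ admits a weak equivalence to some $\iota
t$, and $F\iota t\simeq F_0t$. Hence $F$ is fully faithful and essentially
surjective on the cofibrant and fibrant objects, and it induces an
equivalence $\cM_\infty\to\cC$.

Finally, giving presheaves the trivial action of $\Zt$ defines a
symmetric monoidal functor from the cofibrant small simplicial presheaves
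on $\cA$ to $\cM_\infty$. Its composite with $F$ is $\Phi_!$. By
Proposition~\ref{presheaves}(c), it factors through a symmetric monoidal
functor $\cC\to\cM_\infty$. The underlying functor of this is inverse to
$F$, so it is an equivalence of symmetric monoidal $\infty$-categories.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corsimp} and~\ref{corloc}]
The first is the implication from (a) to (c) in Theorem~\ref{main}. For
the second, $L\cM_\infty$ is symmetric monoidal by \cite[2.2.1.9]{HA}. As
a reflective subcategory it is locally small, complete, and cocomplete.
The hypothesis on $L$ says that function objects into local objects are
local, so it is closed, and the theorem applies.
\end{proof}

\end{document}
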